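# The Tilinglike Learning Algorithm has storage capacity k ln ln k / (2 ln 2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the storage capacity of the Tilinglike Learning Algorithm for the parity machine, for Gaussian inputs and hidden perceptrons that minimize their training errors. With $k$ hidden units it is $k\,[\ln\ln k+O(\ln\ln\ln k)]/(2\ln 2)$. Replica and cavity calculations by Buhot and Gordon had placed it between $0.924\,k$ and $2.11\,k\ln k$, and suggested a behaviour close to the upper value. Our derivation is rigorous and makes no assumption on the correlations between successive perceptrons. The bound that guarantees convergence holds for all choices of the targets simultaneously. As an intermediate step we find the minimal training error of a perceptron with threshold on a large training set with biased targets. We also show that adding the hidden units in parallel pairs raises the capacity to half of the Mitchison–Durbin bound.

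## I. Introduction

A parity machine classifies an input $\mathbf x\in\mathbb R^N$ by multiplying the outputs of $k$ perceptrons, its hidden units. Given $P=\alpha N$ random inputs with random binary targets, one asks how large $\alpha$ can be if all the targets are to be reproduced. For a single perceptron the answer is $\alpha=2$ [1,2]. For the parity machine, the counting argument of Mitchison and Durbin [3] bounds it by $k\ln k/\ln2$ to leading order in $k$. A replica calculation indicates that the architecture reaches this bound [4].

A learning algorithm may store much less than the architecture allows. The Tilinglike Learning Algorithm (TLA) of Biehl and Opper [5] builds a parity machine incrementally, each new unit being trained on the errors left by the previous one. West and Saad [6] studied its capacity $\alpha_c(k)$ by iterating replica equations numerically. Buhot and Gordon [7] treated the large $k$ limit analytically. For units that minimize their number of errors they obtained

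$$0.924\,k\;\lesssim\;\alpha_c(k)\;\lesssim\;2.11\,k\ln k. \tag{1}$$

The left side comes from a cavity method and the right side from the replica-symmetric (RS) approximation. Both treat the targets of the successive units as independent random variables. The authors conjectured that $\alpha_c\sim k(\ln k)^\nu$ with $\nu$ close to 1, and concluded in [8] that the TLA may build nearly optimal networks. To our knowledge the gap in (1) has not been narrowed since. A variational formula for the free energy of the spherical perceptron was obtained recently [9], but it concerns one unit trained on independent data.

Here we close the gap by proving that

$$\alpha_c(k)=\frac{k}{2\ln2}\,\big[\ln\ln k+O(\ln\ln\ln k)\big]. \tag{2}$$

The capacity is thus superlinear, but the conjectured exponent is $\nu=0$. Section II defines the algorithm and a variant that adds two units at a time. Section III relates the number of steps to the error reduction achieved at each step. Section IV determines that reduction. Section V controls the correlations between units, proves (2), and shows that the variant has capacity $k\ln k/(2\ln2)$ to leading order. Section VI concludes.

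Several ingredients have precedents. A double logarithm caused by a high threshold appears in the tempotron capacity predicted by Rubin, Monasson and Sompolinsky [10]. It also appears in the second moment analysis of the negative perceptron by Montanari, Zhong and Zhou [11]. Our count of separating hyperplanes follows the study of facets of Gaussian polytopes [12,13]. Combining a second moment with concentration goes back to Frieze [14], and the comparison of planted and random instances is used in [15]. The strong concentration of many orthogonal replicas is due to Subag [16]. Huang and Sellke [17] used it to obtain superexponential lower tails in spin glasses.

## II. The Tilinglike Learning Algorithm (TLA)

The inputs $\mathbf x^1,\dots,\mathbf x^P$ are independent standard Gaussian vectors in $\mathbb R^N$. They form the rows of a matrix $X$. A perceptron with threshold gives the output $-1$ on a set of the form

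$$S=\{\mu:\ \mathbf J\cdot\mathbf x^\mu>\theta\},\qquad |\mathbf J|=1,\quad\theta\in\mathbb R,$$

and $+1$ elsewhere. We call such a set a *cut*. The empty set and the full set are cuts.

Let $A_0$ be the set of patterns with target $-1$. Unit $i$ is trained on targets that equal $-1$ exactly on $A_{i-1}$. If its cut is $S_i$, its set of errors is the symmetric difference

$$A_i=A_{i-1}\triangle S_i .$$

The cut $S_i$ is chosen to minimize $|A_i|$, and ties may be broken in any way. This is the Gardner cost function with zero margin considered in [7]. The algorithm stops at the first $k$ with $A_k=\emptyset$. Then $A_0=S_1\triangle\cdots\triangle S_k$, so the product of the $k$ outputs equals the target on every pattern. The capacity $\alpha_c(k)$ is the supremum of the $\alpha$ for which, on uniformly random targets, the algorithm uses at most $k$ units with probability tending to one as $N\to\infty$.

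For a set $A$, put $r_\mu=+1$ if $\mu\in A$ and $r_\mu=-1$ otherwise. The number of errors removed in one step is the *gain*

$$G_1(A)=\max_{S\text{ cut}}\big(|A|-|A\triangle S|\big)=\max_{S\text{ cut}}\sum_{\mu\in S}r_\mu. \tag{3}$$

The *paired TLA* adds at each step two units with a common weight vector, chosen jointly to minimize the number of errors. The product of their outputs is $-1$ on a *slab* $\{\mu:\theta<\mathbf J\cdot\mathbf x^\mu<\theta'\}$. Its gain $G_2(A)$ is given by (3) with slabs in place of cuts.

Throughout, $\alpha$ is fixed and larger than a sufficiently large absolute constant, and we omit the integer part in $P=\alpha N$. "With high probability" (w.h.p.) refers to the limit $N\to\infty$. The letter $C$ denotes absolute constants. We write

$$L=\ln\ln\alpha,\qquad \delta=(\ln\alpha)^{-2},\qquad \lambda(\varepsilon)=\ln\frac{1-\varepsilon}{\varepsilon}.$$

The variable $Z$ is standard Gaussian, with density $\varphi$ and tail $H(t)=\mathbb P(Z>t)$. We use three standard facts.

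**(F1)** The ratio $\varphi/H=-(\ln H)'$ is increasing, and $t\le\varphi(t)/H(t)\le t+1$ for $t\ge0$. Also $H(t)\le e^{-t^2/2}$ for $t\ge0$.

**(F2)** If $Z,Z'$ are standard Gaussian with correlation $q$, then $\mathbb E f(Z)f(Z')=\sum_{n\ge0}\hat f_n^2q^n$. Here $\hat f_n$ are the coefficients of $f$ in the orthonormal Hermite basis.

**(F3)** A 1-Lipschitz function $\psi$ of a standard Gaussian vector satisfies $\mathbb E e^{t(\psi-\mathbb E\psi)}\le e^{t^2/2}$. Hence each of its tails at distance $t$ from the mean is at most $e^{-t^2/2}$. In particular, an $N\times N$ standard Gaussian matrix has norm larger than $2\sqrt N+t$ with probability at most $e^{-t^2/2}$.

## III. Convergence conditions

To stop after a number of steps independent of $N$, the algorithm must remove a number of errors of order $N$ at each step. A crude bound of this kind is always available.

**Lemma 1.** *W.h.p., for every set $A$,*

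$$G_1(A)\ge\min\Big(|A|,\frac{N}{7\ln\alpha}\Big),\qquad G_2(A)\ge\min(|A|,N).$$

*Proof.* Donoho and Tanner [18] proved the following. There is a threshold $\rho_S(\alpha)\sim1/(2e\ln\alpha)$ such that, for any fixed $\rho<\rho_S(\alpha)$, w.h.p. every set of at most $\rho N$ inputs spans a face of the convex hull of all the inputs. Such a set is a cut. Since $2e<7$, choosing it inside $A$ gives the first bound.

For the second we use Baum's construction [19]. Almost surely, any set of at most $N$ inputs lies on a hyperplane that contains no other input. It is therefore a slab. ∎

The next lemma replaces the continuum approximation of [7] by an inequality.

**Lemma 2.** *Let $G$ be $G_1$ or $G_2$. Suppose that $G(A)\ge\min(|A|,m)$ for all $A$, and that*

$$G(A)\ge\frac{N\Lambda}{\lambda(\varepsilon)}\qquad\text{whenever }\ \varepsilon=\frac{|A|}{P}\in[\delta,\tfrac12-\delta]. \tag{4}$$

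*Then, whatever the targets, the corresponding algorithm stops within $\alpha\ln2/\Lambda+2\delta P/m+3$ steps.*

*Proof.* Put $\varepsilon_i=|A_i|/P$. Since the empty and full sets are available, this sequence is nonincreasing and $\varepsilon_1\le1/2$. At most $\delta P/m+1$ later steps start with $\varepsilon_i>1/2-\delta$, and at most as many start with $\varepsilon_i<\delta$.

The binary entropy $\Sigma(\varepsilon)=-\varepsilon\ln\varepsilon-(1-\varepsilon)\ln(1-\varepsilon)$ is increasing and concave on $[0,1/2]$, with derivative $\lambda$. Each remaining step therefore satisfies

$$\Sigma(\varepsilon_i)-\Sigma(\varepsilon_{i+1})\ge\lambda(\varepsilon_i)(\varepsilon_i-\varepsilon_{i+1})\ge\Lambda/\alpha .$$

As $0\le\Sigma\le\ln2$, there are at most $\alpha\ln2/\Lambda$ such steps. ∎

The sets $A_i$ depend on the inputs in a complicated way. We will avoid having to describe them by proving (4) for all sets $A$ at once.

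## IV. Perceptron's training error for biased targets

When the targets are biased, a useful cut contains only a small fraction of the patterns. Its threshold is then about $\sqrt{2\ln\alpha}$. At this distance from the origin, two hyperplanes select substantially different patterns only if the angle between them is at least of order $1/\sqrt{\ln\alpha}$. This suggests that the perceptron has an entropy of $\frac12\ln\ln\alpha$ per weight at its disposal, instead of $\ln\alpha$. We prove that this entropy is an upper bound, and then that all of it can be used.

### A. Counting small cuts

**Lemma 3.** *There is an absolute constant $C_1$ such that w.h.p., for all $0\le m\le P$, the number $\mathcal N(m)$ of cuts with at most $m$ elements satisfies*

$$\mathcal N(m)\le\Big(C_1\big(1+\tfrac mN\big)\sqrt{\ln\alpha}\Big)^N .$$

*Proof.* Given a cut $S$, consider the pairs $(\mathbf J,\theta)\in\mathbb R^{N+1}$ with $\mathbf J\cdot\mathbf x^\mu\ge\theta$ on $S$ and $\mathbf J\cdot\mathbf x^\mu\le\theta$ off $S$. The inputs are in general position, so these pairs form a nonzero pointed cone. An extreme ray of the cone is an oriented hyperplane through exactly $N$ inputs. The set $S$ consists of the inputs strictly on its positive side and some of these $N$ inputs.

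The mean of $N$ given inputs is independent of their differences. The hyperplane through them, oriented at random, therefore has a signed distance $Y$ to the origin that is Gaussian with variance $1/N$ (see also [13]). It follows that

$$\mathbb E\,\mathcal N(m)\le2^{N+1}\binom PN\,\mathbb P\big(\mathrm{Bin}(P-N,H(Y))\le m\big).$$

Put $s=1+m/N$. The exponential Markov inequality with parameter $1/s$ gives $\mathbb P(\mathrm{Bin}(P-N,p)\le m)\le e^Ne^{-N\alpha p/(4s)}$. Using $\binom PN\le(e\alpha)^N$ and the density of $Y$, we get

$$\mathbb E\,\mathcal N(m)\le2\sqrt N\,(2e^2\alpha)^N\Big[\sup_y e^{-y^2/2}\,e^{-\alpha H(y)/(4s)}\Big]^{N-1}.$$

By (F1), $e^{-y^2/2}\le Cp\sqrt{\ln(e/p)}$ with $p=H(y)$, and the right side increases with $p$. For $p\le1/\alpha$ the expression in the supremum is thus at most $C\sqrt{\ln(e\alpha)}/\alpha$. For $p\ge1/\alpha$ it is at most $C\sqrt{\ln(e\alpha)}\cdot4s/\alpha$, because $pe^{-\alpha p/(4s)}\le4s/\alpha$.

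Hence $\mathbb E\,\mathcal N(m)\le C\alpha\sqrt N\,(Cs\sqrt{\ln\alpha})^N$. Take $C_1=2C$ and apply Markov's inequality for each $m$. ∎

### B. Planting many orthogonal directions

The following lemma turns a second moment estimate into a failure probability much smaller than $2^{-P}$. This is what allows us to treat all targets simultaneously.

**Lemma 4.** *Fix $\alpha$, $\beta<1$ and $B$, and let $N\ge N_0(\alpha,\beta,B)$. Let $\nu$ be a probability measure on $\mathbb R^P$ with a bounded density $\ell$ relative to the standard Gaussian measure. Suppose that*

$$\rho(q):=\mathbb E\,\ell(\mathbf z)\ell(\mathbf z')\le4(1-q^2)^{-\beta N/2}\qquad(|q|<1), \tag{5}$$

*where the pairs $(z_\mu,z'_\mu)$ are independent, each standard Gaussian with correlation $q$. Then every bounded $B\sqrt N$-Lipschitz function $F$ on $\mathbb R^P$ satisfies*

$$\mathbb P\Big(\max_{|\mathbf u|=1}F(X\mathbf u)\le\mathbb E_\nu F-N^{7/8}\Big)\le e^{-N^{6/5}}.$$

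*Proof.* Let $K=\lfloor\sqrt N\rfloor$ and

$$\Gamma(X)=\max_{\mathbf u_1,\dots,\mathbf u_K\text{ orthonormal}}\ \frac1K\sum_{j=1}^KF(X\mathbf u_j)\ \le\ \max_{|\mathbf u|=1}F(X\mathbf u).$$

For any matrix $M$ and any orthonormal family, $\sum_j|M\mathbf u_j|\le\sqrt K\,\|M\|_F$. So $\Gamma$ is $B\sqrt{N/K}$-Lipschitz in the Frobenius norm.

Take a uniformly random orthonormal basis $\mathbf e_1,\dots,\mathbf e_N$, vectors $\mathbf z_i$ with law $\nu$, and standard Gaussian vectors $\mathbf g_i\in\mathbb R^P$, all independent. Define

$$X^{(j)}=\sum_{i\le j}\mathbf z_i\mathbf e_i^{T}+\sum_{i>j}\mathbf g_i\mathbf e_i^{T}.$$

Then $X^{(0)}$ has the law of $X$, and $\mathbb E\,\Gamma(X^{(K)})\ge\mathbb E_\nu F$.

Fix $j<K$ and condition on $(\mathbf e_i,\mathbf z_i)_{i\le j}$. Let $V$ be the orthogonal complement of $\mathbf e_1,\dots,\mathbf e_j$, of dimension $n=N-j$. The matrices $X^{(j)}$ and $X^{(j+1)}$ agree on $V^\perp$. The restriction of $X^{(j)}$ to $V$ is a standard Gaussian matrix $Y$. Relative to this law, the restriction of $X^{(j+1)}$ has density $D(Y)=\int\ell(Y\mathbf u)\,d\mathbf u$, the average being over the unit sphere of $V$.

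The overlap of two independent points of that sphere has density at most $\sqrt n\,(1-q^2)^{(n-3)/2}$. For large $N$ we have $n-3\ge\beta N$, so (5) gives $\mathbb E D^2\le8\sqrt N\le N$. By Jensen's inequality, $\mathbb E[D\ln D]\le\ln N$. For a 1-Lipschitz function $\psi$ and $t>0$, the Gibbs variational inequality and (F3) yield

$$t\,\big(\mathbb E[D\psi]-\mathbb E\psi\big)\le\mathbb E[D\ln D]+\ln\mathbb Ee^{t(\psi-\mathbb E\psi)}\le\ln N+t^2/2 .$$

Thus $\mathbb E[D\psi]-\mathbb E\psi\le\sqrt{2\ln N}$. Applying this to $\Gamma$ and summing over $j$, we obtain

$$\mathbb E\,\Gamma(X)\ge\mathbb E_\nu F-B\sqrt{2NK\ln N}\ge\mathbb E_\nu F-\tfrac12N^{7/8}.$$

By (F3), $\Gamma(X)$ falls a further $\frac12N^{7/8}$ below its mean with probability at most $\exp(-N^{3/4}K/(8B^2))\le e^{-N^{6/5}}$. ∎

### C. The gain of one step

**Proposition 5.** *Let*

$$\Lambda_1=\tfrac12L-\ln L,\qquad\Lambda_2=\ln\alpha-14L .$$

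*W.h.p., condition (4) holds for $G_1$ with $\Lambda=\Lambda_1$, and for $G_2$ with $\Lambda=\Lambda_2$.*

*Proof.* We treat the two cases together. Fix $A$ with $\varepsilon\in[\delta,1/2-\delta]$ and write $\lambda=\lambda(\varepsilon)$. All estimates below are uniform in $A$. Set

$$p=\frac{\Lambda+1}{\alpha(1-2\varepsilon)\lambda}.$$

Since $\lambda\le2L$ and $(1-2\varepsilon)\lambda\ge8\delta^2$, we have

$$1/5\le\alpha p\le(\ln\alpha)^5 .$$

Let $I$ be the interval of Gaussian measure $p$ of the form $(\theta,\infty)$ for cuts, or $(-w,w)$ for slabs. Then $\ln\alpha\le\theta^2\le3\ln\alpha$ and $w<1$.

*The planted measure.* Let $g(y)=(c_0+c_1y)\mathbf 1_{\{1\le|y|\le2\}}$, with $c_0,c_1$ chosen so that $h=\mathbf 1_I-g$ satisfies $\mathbb Eh(Z)=\mathbb E[Zh(Z)]=0$. By (F1), $|g|\le C(\ln\alpha)^6/\alpha$. Define densities relative to the Gaussian measure by

$$f_\pm=1+(e^{\pm\lambda}-1)h .$$

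On $I$ they equal $e^{\pm\lambda}$. Off $I$ they satisfy $|f_\pm-1|\le C(\ln\alpha)^8/\alpha\le1/2$. Let $\nu_0$ have density

$$\ell_0(\mathbf z)=\prod_{\mu\in A}f_+(z_\mu)\prod_{\mu\notin A}f_-(z_\mu).$$

We write the relative entropy of each factor as $\mathbb E[f\ln f-f+1]$. On $I$ we use $\varepsilon e^\lambda=1-\varepsilon$, and off $I$ we use $f\ln f-f+1\le(f-1)^2$. This gives

$$\mathbb E_{\nu_0}\ln\ell_0\le Pp(1-2\varepsilon)\lambda+CP(\ln\alpha)^{16}/\alpha^2\le N(\Lambda+2).$$

The variable $\ln\ell_0$ is a sum of $P$ independent terms bounded by $2L$. By Chebyshev's inequality, the event $\ell_0\le e^{N(\Lambda+3)}$ has $\nu_0$-probability $1-O(1/N)$. Let $\nu$ be $\nu_0$ conditioned on this event. Its density satisfies

$$\ell\le2\ell_0,\qquad\ell\le2e^{N(\Lambda+3)}. \tag{6}$$

*The second moment.* Take $\beta=1-1/\ln\alpha$, and define $q_0>0$ by

$$1-q_0^2=\frac{64L}{\ln\alpha}\quad\text{(cuts)},\qquad\sqrt{1-q_0^2}=\frac{(\ln\alpha)^{13}}{\alpha}\quad\text{(slabs)}.$$

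The quantity $-\frac12\ln(1-q_0^2)$ equals $\frac12(L-\ln L-\ln64)$ in the first case and $\ln\alpha-13L$ in the second. In both cases $\Lambda+3\le-\frac\beta2\ln(1-q_0^2)$. Since $\rho(q)\le\sup\ell$, the second bound in (6) proves (5) for $|q|\ge q_0$.

For $|q|\le q_0$, let $\kappa(q)=\mathbb E\,h(Z)h(Z')$ at correlation $q$. The first two Hermite coefficients of $h$ vanish, so (F2) gives

$$|\kappa(q)|\le(q/q_0)^2\kappa(q_0),\qquad\kappa(q_0)\le2\,\mathbb P_{q_0}(Z\in I,Z'\in I)+2\,\mathbb Eg^2 .$$

For cuts, (F1) shows that

$$\mathbb P_{q_0}(Z\in I,Z'\in I)\le\mathbb P_{q_0}(Z+Z'>2\theta)=H\Big(\theta\sqrt{\tfrac2{1+q_0}}\Big)\le p\,e^{-\theta^2(1-q_0^2)/8}\le p(\ln\alpha)^{-8}.$$

For slabs, bounding the conditional density of $Z'$ gives

$$\mathbb P_{q_0}(Z\in I,Z'\in I)\le\frac{2wp}{\sqrt{2\pi(1-q_0^2)}}\le\frac{2p^2}{\sqrt{1-q_0^2}}.$$

In both cases $\kappa(q_0)\le C(\ln\alpha)^{-3}/\alpha$, and so $\alpha\kappa(q_0)/\varepsilon\le C/\ln\alpha\le q_0^2/4$. Moreover,

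$$\varepsilon(e^\lambda-1)^2+(1-\varepsilon)(e^{-\lambda}-1)^2=\frac{(1-2\varepsilon)^2}{\varepsilon(1-\varepsilon)}\le\frac1\varepsilon .$$

The first bound in (6) now yields

$$\rho(q)\le4e^{P|\kappa(q)|/\varepsilon}\le4e^{Nq^2/4}\le4(1-q^2)^{-N/4}.$$

This completes the proof of (5).

*The gain.* Let $\Psi(y)=\max\{0,1-\alpha^2\operatorname{dist}(y,I)\}$ and $F(\mathbf z)=\sum_\mu r_\mu\Psi(z_\mu)$. The function $F$ is $\alpha^2\sqrt P$-Lipschitz. The function $\Psi$ is an average of indicators of enlargements of $I$. Hence $F(X\mathbf u)$ is an average of sums $\sum_{\mu\in S}r_\mu$ over cuts (or slabs), and it is at most $G(A)$. Further,

$$\mathbb E_{\nu_0}F\ge Pp\big(\varepsilon e^\lambda-(1-\varepsilon)e^{-\lambda}\big)-\frac{2P}{\alpha^2}=\frac{N(\Lambda+1)}{\lambda}-\frac{2N}{\alpha}.$$

Since $|F|\le P$, replacing $\nu_0$ by $\nu$ changes this mean by $O(1)$. Also $2/\alpha\le1/(2\lambda)$. Lemma 4 therefore gives $G(A)\ge N\Lambda/\lambda$ except with probability $e^{-N^{6/5}}$. A union bound over the at most $2^P$ sets $A$ finishes the proof. ∎

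For independent targets the bound on $G_1$ is sharp.

**Theorem 1.** *Fix $0<\varepsilon<1/2$. Let the targets be independent of each other and of the inputs, each equal to $-1$ with probability $\varepsilon$. For $\alpha\ge\alpha_0(\varepsilon)$, the minimal training error $\mathcal E_t$ of a perceptron with threshold satisfies w.h.p.*

$$\Big|\,\varepsilon-\mathcal E_t-\frac{\ln\ln\alpha}{2\alpha\,\lambda(\varepsilon)}\Big|\le\frac{2\ln\ln\ln\alpha}{\alpha\,\lambda(\varepsilon)} .$$

*Proof.* We have $\mathcal E_t=(|A_0|-G_1(A_0))/P$, and $|A_0|/P\to\varepsilon$ in probability. The lower bound on the gain is Proposition 5.

For the upper bound, condition on inputs satisfying Lemma 3. We have $\mathbb Ee^{\lambda r_\mu}=1$, and $\mathbb Ee^{\lambda r_\mu/2}=2\sqrt{\varepsilon(1-\varepsilon)}=:e^{-\zeta}$ with $\zeta>0$. For a fixed set $S$ it follows that

$$\mathbb P\Big(\sum_{\mu\in S}r_\mu\ge t\Big)\le e^{-\lambda t},\qquad\mathbb P\Big(\sum_{\mu\in S}r_\mu\ge0\Big)\le e^{-\zeta|S|}.$$

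For $m\ge NL/\zeta$ and large $\alpha$, Lemma 3 gives $\mathcal N(m)e^{-\zeta m}\le e^{-N}$. So w.h.p. no cut of such a size has a nonnegative sum. The number of smaller cuts is at most $\exp[N(\frac12L+\ln L+C_\varepsilon)]$, where $C_\varepsilon$ depends only on $\varepsilon$. By the first inequality, w.h.p. none of them has a sum exceeding $N(\frac12L+\frac32\ln L)/\lambda$. ∎

The RS value of $\varepsilon-\mathcal E_t$ found in [7] is of order $\ln\alpha/\alpha$, and the cavity value is of order $1/\alpha$. Theorem 1 shows that the true order lies strictly between them.

## V. Number of hidden perceptrons in the large α limit

Lemma 2 and Proposition 5 bound the number of units from above. Theorem 1 does not give the converse, because the targets are no longer independent after the first step. Counting all sequences of cuts only returns the Mitchison–Durbin bound. To use Lemma 3 instead, we must show that the algorithm mostly selects small cuts. We do so by proving that a large cut forces a large gain, at that step or at the next one, and the total gain cannot exceed $P$.

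### A. Large cuts force large gains

Write $n_{\mathbf J}(t)=\#\{\mu:\mathbf J\cdot\mathbf x^\mu>t\}$.

**Lemma 6.** *W.h.p., for all unit vectors $\mathbf J$ and all $t$ with $\alpha H(t)\ge L^2$,*

$$\tfrac34PH(t)\le n_{\mathbf J}(t)\le\tfrac54PH(t).$$

*Proof.* By (F3) and a union bound over at most $(e\alpha)^N$ choices, w.h.p. every submatrix of $X$ with $N$ rows has norm at most $3\sqrt{N\ln\alpha}$. Then, for every vector $\mathbf v$, fewer than $N$ of the numbers $|\mathbf v\cdot\mathbf x^\mu|$ exceed $3|\mathbf v|\sqrt{\ln\alpha}$.

Take a $(\ln\alpha)^{-2}$-net of the unit sphere with at most $e^{N(2L+\ln3)}$ points, and put $\eta=(\ln\alpha)^{-3/2}$. If $\mathbf J'$ is the net point nearest to $\mathbf J$, then

$$n_{\mathbf J'}(t+3\eta)-N\le n_{\mathbf J}(t)\le n_{\mathbf J'}(t-3\eta)+N. \tag{7}$$

Consider the points $t'\in\eta\mathbb Z$ with $|t'|\le2\sqrt{\ln\alpha}$ and $\alpha H(t')\ge L^2/2$. By Chernoff's bound, $n_{\mathbf J'}(t')$ differs from its mean by more than 10% with probability at most $2e^{-NL^2/600}$. So w.h.p. this happens for no pair $(\mathbf J',t')$.

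Now let $t\ge-\sqrt{\ln\alpha}$ and $\alpha H(t)\ge L^2$. Then $t\le\sqrt{2\ln\alpha}$, and by (F1) a shift of at most $4\eta$ multiplies $H(t)$ by $1+O(1/\ln\alpha)$. Also $N\le PH(t)/L^2$. Rounding outwards in (7) gives the claim, with relative error at most $1/5$. For $t<-\sqrt{\ln\alpha}$ it follows by monotonicity, since $H(-\sqrt{\ln\alpha})\ge1-\alpha^{-1/2}$. ∎

Let $R(y)=\min\{1,\max\{0,y\}\}$ and $\bar R(d)=\mathbb E R(d+Z)$.

**Lemma 7.** *There is an absolute constant $c>0$ such that the following holds w.h.p. For all $\mathbf r\in\{\pm1\}^P$ and all $\mathbf d\in[-N,N]^P$ for which $W=\{\mu:-2\le d_\mu\le-1\}$ has at least $N$ elements,*

$$\max_{|\mathbf u|=1}\sum_\mu r_\mu R(d_\mu+\mathbf u\cdot\mathbf x^\mu)\ge\sum_\mu r_\mu\bar R(d_\mu)+c\sqrt{N|W|}-N .$$

*Proof.* Fix $\mathbf r$ and $\mathbf d$. Let $b(z)=\mathbf 1_{\{|z|>1\}}-2H(1)$ and $a=\sqrt{N/|W|}\le1$. Define $\nu$ by the density $\prod_{\mu\in W}(1+a\,r_\mu b(z_\mu))$. The function $b$ is even and centred, with $|b|\le1$ and variance at most $1/4$. By (F2),

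$$\rho(q)\le(1+a^2q^2/4)^{|W|}\le e^{Nq^2/4},$$

so (5) holds with $\beta=1/2$.

For $d\in[-2,-1]$, the function $R(d+z)$ vanishes when $z\le1$ and equals 1 when $z\ge3$. Hence

$$\mathbb E[b(Z)R(d+Z)]\ge c:=(1-2H(1))H(3).$$

The $\sqrt P$-Lipschitz function $F(\mathbf z)=\sum_\mu r_\mu R(d_\mu+z_\mu)$ therefore has $\mathbb E_\nu F\ge\sum_\mu r_\mu\bar R(d_\mu)+ca|W|$.

Apply Lemma 4 to all $\mathbf r$ and to all admissible $\mathbf d$ on the grid $N^{-1}\mathbb Z^P$. There are only $e^{O(N\ln N)}$ such pairs. Rounding a general $\mathbf d$ to the grid does not shrink $W$, and changes each of the two sums by at most $\alpha$. ∎

**Proposition 8.** *W.h.p., for every set $A$, every $s\in[L^3,\sqrt\alpha]$ and every cut $S$ with $|S|\ge2sN$,*

$$G_1(A)+G_1(A\triangle S)\ge s^{1/3}N .$$

*Proof.* We work on the events of Lemmas 6 and 7, and on the event $\max_\mu|\mathbf x^\mu|\le2\sqrt N$, which also holds w.h.p. Let $\mathbf J$ be a weight vector for $S$, and put $y_\mu=\mathbf J\cdot\mathbf x^\mu$. Define $t_0<t_1<t_2$ by $\alpha H(t_j)=s/2^j$. Since $n_{\mathbf J}(t_0)\le\frac54sN<|S|$, we have

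$$y_\mu\le t_0\qquad\text{for all }\mu\notin S. \tag{8}$$

Put $\omega=t_2+1$. The number $t_0$ is large, and (F1) gives $t_2-t_0\le\ln4/t_0$. Hence $\omega\le2t_0$, and (F1) also gives

$$t_1-t_0\ge\frac{\ln2}{\omega},\qquad t_2-t_1\le\frac{2\ln2}{\omega}.$$

Let $\phi=1/(\omega\ln s)$. By Lemma 6, at least $(\frac38-\frac5{16})sN=sN/16$ of the $y_\mu$ lie in $(t_1,t_2]$. This interval is covered by at most $2\ln s$ intervals $[v,v+\phi]$ with $t_1\le v\le t_2$. Choose one that contains at least $sN/(32\ln s)$ of the $y_\mu$, and set

$$d_\mu=\frac{y_\mu-v}{\phi}-2 .$$

For large $N$, the vector $\mathbf d$ satisfies the hypotheses of Lemma 7, with $|W|\ge sN/(32\ln s)$.

The patterns outside $S$ carry little weight. Indeed, $\bar R(d_\mu)\le\mathbb P_Z(y_\mu>t_1-\phi Z)$. For $\mu\notin S$, this event forces $Z>\ln2\,\ln s$, by (8). For $Z\ge0$, (F1) gives $H(t_1-\phi Z)\le H(t_1)e^{\omega\phi Z}\le H(t_1)e^Z$. Lemma 6 then shows that

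$$\sum_{\mu\notin S}\bar R(d_\mu)\le\mathbb E_Z\big[n_{\mathbf J}(t_1-\phi Z);\,Z>\ln2\ln s\big]\le sN\sqrt e\,H(\ln2\ln s-1)\le N, \tag{9}$$

because $s\ge L^3$ is large.

For every unit vector $\mathbf u$ we have $\mathbf J+\phi\mathbf u\ne0$, and

$$R(d_\mu+\mathbf u\cdot\mathbf x^\mu)=\int_0^1\mathbf 1\{(\mathbf J+\phi\mathbf u)\cdot\mathbf x^\mu>v+2\phi+\phi\xi\}\,d\xi .$$

This is an average of indicators of cuts. If $\mathbf r$ is the sign vector of $A$, the left side of Lemma 7 is therefore at most $G_1(A)$. The same holds for $A\triangle S$ and its sign vector $\mathbf r'$.

Now $r_\mu+r'_\mu=0$ on $S$. Adding the two instances of Lemma 7 and using (9), we find

$$G_1(A)+G_1(A\triangle S)\ge2cN\sqrt{\frac{s}{32\ln s}}-4N\ge s^{1/3}N .\qquad∎$$

### B. Capacity of the TLA

**Theorem 2.** *For every sufficiently large $\alpha$, the following hold w.h.p. over the inputs, however ties are broken.*

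*(a) For each of the $2^P$ choices of targets, the number $k$ of units used by the TLA satisfies*

$$k\le\frac{2\alpha\ln2}{\ln\ln\alpha-3\ln\ln\ln\alpha}.$$

*(b) For all but a fraction $e^{-N}$ of these choices,*

$$k\ge\frac{2\alpha\ln2}{\ln\ln\alpha+14\ln\ln\ln\alpha}.$$

*Consequently the storage capacity is given by (2).*

*Proof.* (a) Lemmas 1 and 2 and Proposition 5 give

$$k\le\frac{\alpha\ln2}{\frac12L-\ln L}+\frac{14\alpha}{\ln\alpha}+3\le\frac{2\alpha\ln2}{L-3\ln L}.$$

(b) Let $k_0=\lfloor\alpha\ln2/(\frac12L+7\ln L)\rfloor$, and note that $k_0\ge\alpha/L$. Consider a run that stops within $k_0$ steps, and pad it with empty cuts to exactly $k_0$ steps. Put $s_i=|S_i|/N$ and $g_i=G_1(A_{i-1})/N$. Then $g_{k_0+1}=0$ and

$$\sum_ig_i=|A_0|/N\le\alpha. \tag{10}$$

Let $\hat s_i=\min(s_i/2,\sqrt\alpha)$. Either $\hat s_i<L^3$, or Proposition 8 applies to $A_{i-1}$ and $S_i$ with $s=\hat s_i$. In both cases $\hat s_i^{1/3}\le L+g_i+g_{i+1}$. Since $s_i\le\alpha$,

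$$1+s_i\le(1+\hat s_i)^2\le(1+L+g_i+g_{i+1})^6 .$$

By (10) and the concavity of the logarithm,

$$\sum_{i=1}^{k_0}\ln(1+s_i)\le6k_0\ln\Big(1+L+\frac{2\alpha}{k_0}\Big)\le6k_0\ln(4L). \tag{11}$$

There are at most $(P+1)^{k_0}$ sequences of sizes. By Lemma 3, the number of sequences of cuts satisfying (11) is at most

$$(P+1)^{k_0}\exp\Big[Nk_0\big(\tfrac12L+6\ln(4L)+\ln C_1\big)\Big]\le2^P(P+1)^{k_0}e^{-Nk_0(\ln L-C)}\le2^Pe^{-N}.$$

Each sequence determines the targets through $A_0=S_1\triangle\cdots\triangle S_{k_0}$. This proves (b).

Both bounds on $k$ increase with $\alpha$ for large $\alpha$, and along either of them $\ln\ln\alpha=\ln\ln k+o(1)$. Inverting them gives (2). ∎

Part (b) does not require exact minimization. Suppose each unit achieves at least a fixed fraction $\gamma>0$ of the optimal gain. Then (10) holds with $\alpha/\gamma$ on the right, which only changes the constant $C$. The same lower bound on $k$ follows for $\alpha\ge\alpha_0(\gamma)$.

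### C. Adding the units in pairs

A thin slab can pass through the centre of the cloud of inputs. There, a rotation by an angle of order $1/\alpha$ already changes the selected patterns. This restores the logarithm lost by the TLA.

**Theorem 3.** *For every sufficiently large $\alpha$, w.h.p. the number $k$ of units used by the paired TLA satisfies*

$$\frac{2\alpha\ln2}{\ln\alpha+2}\le k\le\frac{2\alpha\ln2}{\ln\alpha-15\ln\ln\alpha}.$$

*The upper bound holds for all targets, and the lower bound for all but a fraction $e^{-N}$ of them. The capacity of the paired TLA is therefore $k\,[\ln k+O(\ln\ln k)]/(2\ln2)$.*

*Proof.* Lemmas 1 and 2 and Proposition 5 bound the number of steps by

$$\frac{\alpha\ln2}{\ln\alpha-14L}+\frac{2\alpha}{(\ln\alpha)^2}+3\le\frac{\alpha\ln2}{\ln\alpha-15L}.$$

Each step adds two units, which gives the upper bound.

Conversely, a slab is determined by the signs of the $2P$ linear forms $\mathbf J\cdot\mathbf x^\mu-\theta$ and $\mathbf J\cdot\mathbf x^\mu-\theta'$ in the $N+2$ variables $(\mathbf J,\theta,\theta')$. Shrinking the slab slightly makes all these forms nonzero. Counting the cells of the arrangement [1] gives at most $\sum_{i\le N+2}\binom{2P}{i}\le(2e\alpha)^{N+2}$ slabs. With $j=\lfloor\alpha\ln2/(\ln\alpha+2)\rfloor$ steps or fewer, at most $(2e\alpha)^{j(N+2)}$ target vectors can be learned. This number is at most $2^Pe^{-N}$, since $\ln(2e)<2$ and $j$ is large. ∎

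## VI. Conclusion

With error-minimizing hidden units and Gaussian inputs, the TLA stores $(1+o(1))\,k\ln\ln k/(2\ln2)$ patterns per input dimension. This value lies between the two estimates of [7], so their direction was correct. However, the RS estimate is too large by a factor of order $\ln k/\ln\ln k$, and the conjecture that the capacity grows like $k(\ln k)^\nu$ with $\nu>0$ [7,8] is false.

The independence assumption of [6,7] is not the cause. Summing the single-perceptron gains of Theorem 1 as if the targets were independent gives the same leading term as Theorem 2. Part (a) of that theorem also shows that targets chosen adversarially, after seeing the inputs, are no harder than random ones to leading order.

The loss with respect to the architecture has a geometric origin. Most of the hyperplanes selected by the TLA lie at the edge of the cloud of inputs, where few distinct cuts exist. Optimizing two parallel units together removes this restriction and brings a constructive algorithm within a factor of two of the Mitchison–Durbin bound.

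These results are asymptotic. The relative correction in (2) decays very slowly, and our constants give no useful estimate at moderate $k$. We have not treated cost functions with a positive margin, nor the computational cost of minimizing the number of errors at each step. Whether a natural incremental procedure can gain the remaining factor of two is open.
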